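\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Berk}{\mathbf{P}^1_K}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vv}{\vec{v}}
\newcommand{\Ncf}{N_{\mathrm{cf}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Zeros, Poles, and the Components of the Fixed Locus \\
  on the Berkovich Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give short proofs of two theorems of Faber and Patra on the fixed locus of
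  a rational function $f$ acting on the Berkovich projective line. Their
  formula for the number of classical fixed points in a component follows from
  counting the zeros and poles of $f(z)-z$. Their bound for the number of
  components then follows from summing the residues of $dz/(z-f(z))$.
\end{abstract}

\tableofcontents


\section{Introduction}

Two basic facts about the fixed points of a rational function $f$ of degree $d$
on the Riemann sphere can be read off from the expression $f(z)-z$. It has as
many zeros as poles, and so there are $d+1$ fixed points. The residues of
$dz/(z-f(z))$ add up to zero, and this gives the holomorphic fixed point
formula \cite[\S12]{Milnor}.

Over a nonarchimedean field, $f$ also acts on the Berkovich projective line,
where its fixed points may fill out entire subtrees. Faber and Patra \cite{FP1},
extending work of Patra on maps with potential good reduction \cite{Patra},
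counted the classical points in each component of this fixed locus and bounded
the number of components. We show that their two main theorems come from the
same two facts about $f(z)-z$, applied to one component at a time.


\subsection{Results}

Throughout, $K$ is a complete, algebraically closed, nontrivially-valued
nonarchimedean field of residue characteristic $p\ge 0$, and $\Berk$ is its
Berkovich projective line with the weak topology. Let $f\in K(z)$ have degree
$d\ge1$, and let $\Fix(f)\subset\Berk$ be its set of fixed points. A connected
component of $\Fix(f)$ is \textbf{non-classical} unless it is a single type~I
point, and it is \textbf{hyperbolic} if it has no type~I point at all.

At a type~II fixed point $x$, the tangent map $T_xf$ is a rational function of
degree $\deg_f(x)$ over the residue field. The point $x$ is \textbf{repelling}
if $\deg_f(x)>1$. A fixed critical point of $T_xf$ is called a
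\textbf{critically fixed direction}, and $\Ncf(f,x)$ denotes the number of
these.

\begin{theoremA}[Faber--Patra]
  Suppose that $f$ is not the identity, and let $X$ be a non-classical
  component of $\Fix(f)$. The set $\mathcal R$ of repelling type~II points in
  $X$ is finite, and $X$ contains exactly
  \[
    2+\sum_{x\in\mathcal R}\big(\deg_f(x)-1-\Ncf(f,x)\big)
  \]
  classical fixed points, counted with multiplicity.
\end{theoremA}

The identity map fixes every classical point, so its exclusion is implicit in
\cite{FP1}.

\begin{theoremB}[Faber--Patra]
  If $p=0$ or $p>d$, then $\Fix(f)$ has no hyperbolic component. Consequently,
  it has no more than $d+1$ components.
\end{theoremB}

The proof of Theorem~A in \cite{FP1} first settles the case
$\mathcal R=\varnothing$ by counting pre-images. It treats the other components
by combining Rumely's First Identification Lemma \cite[Lem.~2.1]{Rumely} with
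Faber's jump-number formula for surplus multiplicities
\cite[Prop.~3.18]{Faber}. The proof of Theorem~B there also requires a local
analysis of indifferent fixed points, a structure theorem for hyperbolic
components, a reciprocity law for multipliers along fixed arcs, and Rumely's
Weight Formula.

We need none of these results, and we treat all non-classical components at
once. The idea is to place $\infty$ in a non-fixed direction at some point
$x_0\in X$. At every other type~II point $x\in X$, the direction toward $\infty$
runs along $X$, which makes it a simple pole of $T_xf$. The other
$\deg_f(x)-1$ poles of $T_xf$ are non-fixed directions, so they lead out of $X$.
Thus the terms $\deg_f(x)-1$ count poles of $f(z)-z$ outside $X$, and the terms
$\Ncf(f,x)$ count zeros. The constant $2$ is a correction at $x_0$.

Several ingredients are borrowed. The decomposition of the complement of $X$
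into disks, and the criterion for a direction to leave $X$, appear in
\cite[Lem.~3.2 and \S6]{FP1}; we prove what we need directly.
Lemma~\ref{lem:argument} is the standard nonarchimedean argument principle. When
applied to $f(z)-z$, it is a close relative of Rumely's First Identification
Lemma in which no surplus multiplicity appears. Rivera-Letelier gave an earlier
fixed-point count of a similar shape for components of the domain of
quasi-periodicity \cite[\S5]{RL}. Finally, Faber and Patra also use residues:
they apply the fixed-point index formula to each tangent map and then match the
terms along the edges of $X$ \cite[Prop.~7.4]{FP1}. We apply the residue theorem
once, over $K$.

The note is arranged as follows. Section~\ref{sec:prelim} contains two lemmas,
on zeros and poles in a disk and on the directions that leave a component.
Theorem~A is proved in Section~\ref{sec:count}. In Section~\ref{sec:hyperbolic}
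we prove Theorem~B, and we note that the same computation recovers the bound
for small residue characteristic from \cite{FP2}.


\subsection{Notation}

Write $\cO$, $\mm$, and $\tilde K=\cO/\mm$ for the valuation ring of $K$, its
maximal ideal, and the residue field. For nonzero $h\in K(z)$ and
$S\subset\Berk$, set
\[
  \ord(h,S)=\sum_{a\in S\cap\PP^1(K)}\ord_a h .
\]
This is the number of zeros minus the number of poles of $h$ in $S$. The
multiplicity of a fixed point $a\in K$ is $\ord_a(f(z)-z)$. We use only the
following foundational facts about $\Berk$; see \cite[Ch.~1, 2, 9 and
App.~B]{BR}.

\begin{itemize}
\item The space $\Berk$ is Hausdorff and uniquely arcwise connected, and a
  connected subset contains the arc between any two of its points. A
  \textbf{direction} at $x$ is a component of $\Berk\smallsetminus\{x\}$. It is
  an open set with boundary $\{x\}$, and any two arcs from $x$ into it share an
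  initial segment. A point of type~I or~IV has only one direction.

\item A non-classical point $x$ is an absolute value $|\cdot|_x$ on $K(z)$. The
  point $\zeta_{a,r}$ attached to the closed disk $D(a,r)$, $r>0$, satisfies
  $|z-e|_{\zeta_{a,r}}=\max(r,|a-e|)$ for $e\in K$. It has type~II if
  $r\in|K^\times|$, and type~III otherwise. A type~IV point is the limit of such
  points along a nested sequence of disks with empty intersection.

\item The action of $f$ is continuous, and $|h|_{f(x)}=|h\circ f|_x$. Since
  polynomials split into linear factors, a non-classical point $x$ is fixed if
  and only if
  \begin{equation}\label{eq:fixed}
    |f-e|_x=|z-e|_x\qquad\text{for all }e\in K.
  \end{equation}

\item At a type~II point $x=\zeta_{a,|b|}$, we use the \textbf{local coordinate}
  $w=(z-a)/b$. Reduction of $w$ identifies the directions at $x$ with
  $\PP^1(\tilde K)$, and the direction $w=\infty$ is the one that contains
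  $z=\infty$. A function $h$ with $|h|_x\le1$ has a reduction
  $\tilde h\in\tilde K(w)$, which is nonzero exactly when $|h|_x=1$. If $x$ is
  fixed, then $T_xf$ is the reduction of $f_x(w)=(f(a+bw)-a)/b$.
\end{itemize}


\section{Preliminaries}
\label{sec:prelim}

Both lemmas in this section come from factoring a rational function.

\subsection{Zeros and poles in a disk}

Let $h\in K(z)$ be nonzero, and let $r>0$. There is $c\in K^\times$ such that
\begin{equation}\label{eq:factor}
  h=c\,z^n\prod_{0<|a|<r}\Big(1-\frac az\Big)^{\ord_a h}
          \prod_{|a|\ge r}\Big(1-\frac za\Big)^{\ord_a h},
  \qquad n=\sum_{|a|<r}\ord_a h,
\end{equation}
where $a$ runs over the zeros and poles of $h$ in $K$. Every factor in the two
products has absolute value $1$ at $\zeta_{0,r}$, so
$|h|_{\zeta_{0,r}}=|c|\,r^n$.

\begin{lemma}[Argument Principle]\label{lem:argument}
  If $\vv$ is a direction at a type~II point $x$ and $|h|_x=1$, then
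  $\ord(h,\vv)=\ord_{\vv}\tilde h$.
\end{lemma}

\begin{proof}
  Change coordinate so that $x=\zeta_{0,1}$ and $0\in\vv$, and take $r=1$ in
  \eqref{eq:factor}. Then $n=\ord(h,\vv)$ and $|c|=1$. Each factor in the
  products reduces to a function with value $1$ at $0$, so $\ord_0\tilde h=n$.
\end{proof}

\subsection{Leaving a component}

Assume that $f$ is not the identity, and let $X$ be a non-classical component of
$\Fix(f)$. An \textbf{exit} of $X$ is a direction, at a point of $X$, that is
disjoint from $X$.

\begin{lemma}[Exit Lemma]\label{lem:exit}
  The exits partition $\Berk\smallsetminus X$, and they occur only at type~II
  points. A direction at a type~II point $x\in X$ is an exit if and only if it
  is non-fixed or critically fixed under $T_xf$.
\end{lemma}

\begin{proof}
  A direction at $x\in X$ meets $X$ if and only if it contains an initial
  segment of fixed points issuing from $x$. The set $X$ is closed, being a
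  component of the closed set $\Fix(f)$. So an arc from a point $y\notin X$ to
  $X$ has a first point in $X$, and the direction there that contains $y$ is an
  exit. An exit is open and connected with boundary in $X$, so it is a component
  of $\Berk\smallsetminus X$. Hence the exits form a partition.

  Now let $\vv$ be a direction at $x\in X$. If $x$ has type~I, then $\vv$ is its
  only direction, and it meets $X$ because $X\ne\{x\}$.

  Suppose that $x$ has type~II or~III. Change coordinate so that
  $x=\zeta_{0,r}$ and $0\in\vv$, with $r=1$ in the type~II case. Factor $h=f$ as
  in \eqref{eq:factor}. As $x$ is fixed, $|c|\,r^n=r$. If $y=\zeta_{0,s}$ with
  $s<r$ close to $r$, then every term $a/z$ or $z/a$ in the products has
  absolute value less than $1$ at $y$. Therefore
  \[
    |f-cz^n|_y<|cz^n|_y=r\,(s/r)^n .
  \]
  If $n\ne1$, then $|f|_y\ne s=|z|_y$, and $y$ is not fixed. If $n=1$, then
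  $|c|=1$ and $|f-e|_y=|cz-e|_y=\max(s,|e|)$ for all $e\in K$, so $y$ is fixed
  by \eqref{eq:fixed}. Thus $\vv$ is an exit exactly when $n\ne1$. In type~III
  this cannot happen, since $r^{1-n}=|c|$ and $|K^\times|$ is divisible. In
  type~II we have $n=\ord_0T_xf$ by Lemma~\ref{lem:argument}, and this equals
  $1$ exactly when $0$ is a non-critical fixed point of $T_xf$.

  Finally, suppose that $x$ has type~IV. Each point of the arc $(x,\infty)$ can
  be written as $y=\zeta_{a,s}$ with $|z-a|_x<s$. For $y$ close to $x$, the disk
  $D(a,s)$ contains no zero or pole of $f-z$, so each linear factor of $f-z$ has
  the same absolute value at $y$ as at $x$. Since $|f-a|_x=|z-a|_x$, we get
  \[
    |f-z|_y=|f-z|_x\le|z-a|_x<s\le|z-e|_y\qquad(e\in K).
  \]
  Then $y$ is fixed by \eqref{eq:fixed}, and $\vv$ is not an exit.
\end{proof}


\section{Counting the classical points of a component}
\label{sec:count}

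Keep $f$ and $X$ as in the Exit Lemma. Since $X\ne\Berk$, there is an exit, say
at $x_0$. The Exit Lemma shows that $x_0$ has type~II and that $T_{x_0}f$ is not
the identity. Choose a non-fixed direction $\vv_0$ at $x_0$; it is an exit.
Theorem~A is unaffected by conjugation, so we may assume that
\begin{equation}\label{eq:normalize}
  \infty\in\vv_0 .
\end{equation}
Set $g(z)=f(z)-z$.

\begin{lemma}\label{lem:local}
  Let $x\in X$ be a type~II point. Then
  \[
    \sum_{\vv\text{ an exit at }x}\ord(g,\vv)=
    \begin{cases}
      \Ncf(f,x)-\deg_f(x)+1 & \text{if }x\ne x_0,\\
      \Ncf(f,x)-\deg_f(x)-1 & \text{if }x=x_0.
    \end{cases}
  \]
  Each critically fixed direction at $x$ contains a zero of $g$. If $x$ is
  repelling, then some exit at $x$ contains a pole of $g$.
\end{lemma}

\begin{proof}
  Let $\vv$ be an exit at $x$, so that $T_xf$ is not the identity. In the local
  coordinate, $g$ is a constant multiple of $f_x(w)-w$, whose reduction
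  $T_xf(w)-w$ is nonzero. By Lemma~\ref{lem:argument}, $\ord(g,\vv)$ is the
  order of $T_xf(w)-w$ at $\vv$. Every exit other than $\vv_0$ is a finite value
  of $w$, by \eqref{eq:normalize}. So there are three possibilities.
  \begin{itemize}
    \item If $\vv$ is critically fixed, then $T_xf(w)-w$ vanishes at $\vv$ with
      derivative $-1$, and $\ord(g,\vv)=1$.
    \item If $\vv\ne\vv_0$ is non-fixed, then $\ord(g,\vv)=-m$, where $m\ge0$ is
      the order of the pole of $T_xf$ at $\vv$.
    \item If $\vv=\vv_0$, then $T_xf(\infty)\ne\infty$, and $\ord(g,\vv)=-1$.
  \end{itemize}
  Every critically fixed direction is an exit. So is every finite pole of
  $T_xf$, being non-fixed. It remains to count the finite poles with
  multiplicity.

  If $x=x_0$, then $\infty$ is not a pole of $T_xf$, and there are $\deg_f(x)$
  finite poles. If $x\ne x_0$, then the direction $w=\infty$ contains the
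  connected set $\vv_0\cup\{x_0\}$, so it is not an exit. It is therefore a
  non-critical fixed point of $T_xf$, that is, a simple pole. This leaves
  $\deg_f(x)-1$ finite poles. Adding the contributions gives the formula. In
  both cases there is a finite pole if $x$ is repelling, and the corresponding
  exit has $\ord(g,\vv)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  The exits are pairwise disjoint, and each point of $\mathcal R$ has an exit
  containing a pole of $g$. Hence $\mathcal R$ is finite.

  The classical points of $X$ are fixed and different from $\infty$, so their
  number, with multiplicity, is $\ord(g,X)$. Since $g$ has as many zeros as
  poles, the Exit Lemma and Lemma~\ref{lem:local} give
  \[
    \ord(g,X)=-\sum_{\vv\text{ an exit}}\ord(g,\vv)
    =2+\sum_{\substack{x\in X\\ \text{type II}}}
       \big(\deg_f(x)-1-\Ncf(f,x)\big).
  \]
  A map of degree~$1$ has no critical point, so the terms with
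  $x\notin\mathcal R$ vanish.
\end{proof}


\section{Hyperbolic components}
\label{sec:hyperbolic}

We now replace orders by residues. Recall that residues of rational
differentials on $\PP^1$ are independent of the coordinate and add up to zero,
in any characteristic \cite[Ch.~II]{Serre}. Write $\res(\omega,S)$ for the sum
of the residues of $\omega$ at the classical points of $S$. The analogue of
Lemma~\ref{lem:argument} is the following.

\begin{lemma}\label{lem:residue}
  Let $\vv$ be a direction at a type~II point $x$ with local coordinate $w$. If
  $|h|_x=1$, then $\res(h\,dw,\vv)$ lies in $\cO$ and reduces to
  $\res_{\vv}(\tilde h\,dw)$.
\end{lemma}

\begin{proof}
  The substitutions $w\mapsto w+a$, for $a\in\cO$, and $w\mapsto1/w$ preserve
  the hypothesis and commute with reduction. So we may take $\vv$ to be the
  direction $w=0$. Write $h=P/(QR)$ with $P,Q,R\in\cO[w]$, where $Q$ is a
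  product of $n$ factors $w-a$ with $|a|<1$, and $R$ is a product of factors
  $1-w/a'$ with $|a'|\ge1$. Each $1-a/a'$ is a unit, so $Q$ and $R$ generate the
  unit ideal of $\cO[w]$. As $Q$ is monic, it follows that
  \[
    h=\frac AQ+\frac{A'}{R}\qquad\text{with }A,A'\in\cO[w],\quad\deg A<n.
  \]
  Then $\res(h\,dw,\vv)$ is the sum of all finite residues of $A\,dw/Q$, which
  is the coefficient of $w^{n-1}$ in $A$. Since
  $\tilde h=\tilde A/w^n+\tilde A'/\tilde R$ and $\tilde R(0)=1$, this
  coefficient reduces to $\res_0(\tilde h\,dw)$.
\end{proof}

Let $f$ and $X$ be as in the Exit Lemma, and set $\omega=dz/(z-f(z))$. At the
base point $x$ of an exit $\vv$, we have $\omega=dw/(w-f_x(w))$, which reduces
to $dw/(w-T_xf(w))$. Whether or not \eqref{eq:normalize} holds,
Lemma~\ref{lem:residue} gives the following congruences modulo $\mm$:
\begin{equation}\label{eq:residues}
  \res(\omega,\vv)\equiv
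  \begin{cases}
    \phantom{-}1 & \text{if $\vv$ is critically fixed and $\infty\notin\vv$},\\
    \phantom{-}0 & \text{if $\vv$ is non-fixed and $\infty\notin\vv$},\\
    -1 & \text{if $\vv$ is non-fixed and $\infty\in\vv$}.
  \end{cases}
\end{equation}
Indeed, $w-T_xf(w)$ has a zero with derivative $1$ in the first case and no zero
in the second. In the third case, it is $w+O(1)$ at infinity.

\begin{proposition}\label{prop:hyperbolic}
  Let $X$ be a hyperbolic component of $\Fix(f)$, and let $N$ be the total
  number of critically fixed directions at its type~II points. Then
  \[
    2\le N\le d+1\qquad\text{and}\qquad N=1\ \text{ in }\tilde K.
  \]
\end{proposition}

\begin{proof}
  The map $f$ is not the identity, and we may assume \eqref{eq:normalize}.
  Theorem~A gives $N=2+\sum_{x\in\mathcal R}(\deg_f(x)-1)\ge2$. The $N$
  directions are disjoint and avoid $\infty$, and each contains a classical
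  fixed point by Lemma~\ref{lem:local}. So $N\le d+1$. Finally, every classical
  point lies in an exit, so the residue theorem and \eqref{eq:residues} give
  \[
    0=\sum_{\vv\text{ an exit}}\res(\omega,\vv)\equiv N-1\pmod\mm.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~B]
  If there is a hyperbolic component, then Proposition~\ref{prop:hyperbolic}
  yields an integer $N-1$ between $1$ and $d$ that vanishes in $\tilde K$. This
  forces $0<p\le d$. So when $p=0$ or $p>d$, each component contains a classical
  fixed point. There are at most $d+1$ such points unless $f$ is the identity,
  in which case $\Fix(f)=\Berk$ is connected.
\end{proof}

We end with a further consequence of \eqref{eq:residues}. Faber and Patra proved
it by means of a fixed point theorem for what they call compressive domains.

\begin{corollary}[{\cite[Thm.~D]{FP2}}]
  If $p>0$, then $\Fix(f)$ has at most $d/p$ hyperbolic components, and hence at
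  most $d+1+\lfloor d/p\rfloor$ components in all.
\end{corollary}

\begin{proof}
  We may assume that $f$ is not the identity and that $\infty$ is fixed. Let
  $X_1,\dots,X_s$ be distinct hyperbolic components. By
  Proposition~\ref{prop:hyperbolic}, each has at least $p+1$ critically fixed
  exits, so we can select $p$ of them that avoid $\infty$. The result is a
  family of $ps$ open disks in the affine line, any two of which are nested or
  disjoint.

  Let $B$ be a selected disk. If $B$ properly contains a selected exit of $X_j$,
  then the connected set $X_j$ meets $B$ and avoids its boundary point. Thus
  $X_j\subset B$, and $B$ properly contains all $p$ selected exits of $X_j$. As
  this holds for every $B$, the maximal selected disks properly contained in a
  given $B$ come in groups of $p$. Remove them from $B$, and call the remainder
  $B^*$. By \eqref{eq:residues}, we have $\res(\omega,B^*)\equiv1\pmod\mm$, so
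  $B^*$ contains a classical fixed point. The $ps$ sets $B^*$ are pairwise
  disjoint, and $f$ has at most $d$ fixed points in $K$. Hence $ps\le d$.
\end{proof}


\end{document}
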